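\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\osc}{osc}

\title[Schr\"odinger Operators with Indefinite Potentials]
{Green's Function and the Gauge for Schr\"odinger Operators with Indefinite Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a real distribution which is form bounded with respect to the Laplacian, with upper form bound less than $1$, in a domain whose Green's function $G$ is quasi-metrically modifiable. We estimate Green's function $\cG$ of $-\triangle-q$ from both sides in terms of the first three iterated kernels:
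\[
\log(\cG/G)-G_2/G\ \approx\ 2G_3/G-(G_2/G)^2 .
\]
Nothing is assumed about the sign of $q$, or about $|q|$.

We also obtain necessary conditions and sufficient conditions, the same except for the constants, for solving $-\triangle u=qu$ with boundary values $1$, and $-\triangle v=|\nabla v|^2+q$ with boundary values $0$. They require exponential integrability of the balayage of $q$ plus a square function. For $q\ge0$ the balayage dominates the square function, and one recovers theorems of Frazier, Nazarov and Verbitsky. In general the square function cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^n$, $n\ge2$, be a domain with Green's function $G(x,y)$, and let $q$ be a real-valued distribution on $\Omega$. This paper concerns the size of Green's function of $-\triangle-q$, and the solvability of the problems
\begin{equation}\label{schr}
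\left\{\begin{aligned}
-\triangle u&=qu,\quad u>0&&\text{in }\Omega,\\
u&=1&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
\begin{equation}\label{ric}
\left\{\begin{aligned}
-\triangle v&=|\nabla v|^2+q&&\text{in }\Omega,\\
v&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}

For $q\ge0$ these questions are well understood. Frazier, Nazarov and Verbitsky \cite{FNV} proved bilateral exponential bounds for Green's function. Frazier and Verbitsky \cite{FV1}, \cite{FV2}, answering a question from \cite{HMV}, characterized the solvability of \eqref{schr} and \eqref{ric}, up to constants, by a form bound and the exponential integrability of a balayage. The upper bounds in these papers come from estimating a Neumann series term by term, a method which cannot detect cancellation.

We treat the whole class of \emph{form bounded} potentials of Maz'ya and Verbitsky \cite{MV}. These are the $q$ for which there exist $\beta>0$ and $\Lambda\ge1$ with
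\begin{equation}\label{form}
-\Lambda\int_\Omega|\nabla f|^2dx\le\langle q,f^2\rangle\le\beta\int_\Omega|\nabla f|^2dx,\qquad f\in C_0^\infty(\Omega).
\end{equation}
Let $L^{1,2}_0(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the Dirichlet norm, and $L^{-1,2}(\Omega)$ its dual. By \eqref{form}, $Tf=G(qf)$ is a bounded self-adjoint operator on $L^{1,2}_0(\Omega)$ with spectrum in $[-\Lambda,\beta]$. Let $G_j$ be the kernel of $T^{j-1}G$. Formally, $G_1=G$ and
\[
G_j(x,y)=\int_\Omega G_{j-1}(x,z)\,G(z,y)\,q(z)\,dz .
\]
If $\beta<1$, Green's function $\cG$ of $-\triangle-q$ is the kernel of $(I-T)^{-1}G$. The series $\sum G_j$ may diverge, since $\Lambda$ may be large. Put
\[
\Phi=\frac{G_2}{G},\qquad\Psi=\frac{2G_3}{G}-\Big(\frac{G_2}{G}\Big)^2 .
\]

A symmetric function $d\ge0$ is a quasi-metric with constant $\kappa$ if $d(x,y)\le\kappa(d(x,z)+d(z,y))$ for all $x,y,z$. As in \cite{FNV}, $G$ is \emph{quasi-metrically modifiable} with constant $\kappa$ if $m_0(x)m_0(y)/G(x,y)$ is such a quasi-metric for some positive function $m_0$. This is the case for $\R^n$ and bounded uniform domains when $n\ge3$, and for bounded Lipschitz domains in the plane (see \cite{FNV}, \cite{FV2} and their references).

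\begin{Thm}\label{greenthm}
Suppose $G$ is quasi-metrically modifiable with constant $\kappa$, and $q$ satisfies \eqref{form} with $\beta<1$. Then $G_2$, $G_3$ and $\cG$ are locally integrable functions, $\Psi\ge0$, and
\begin{equation}\label{main}
G\,e^{\Phi+c\Psi}\le\cG\le G\,e^{\Phi+C\Psi}\qquad\text{a.e. on }\Omega\times\Omega .
\end{equation}
Here $c>0$ depends only on $\kappa$ and $\Lambda$, and $C$ depends only on $\kappa$, $\Lambda$ and $\beta$.
\end{Thm}

The functions $\Phi$ and $\Psi$ are the mean and the variance of $A=\int q(B_t)\,dt$ along Brownian paths from $x$ to $y$, and $\cG/G$ is the mean of $e^A$. So \eqref{main} says that this exponential moment has the size it would have if $A$ were Gaussian, apart from the constant in front of the variance.

The lower bound $\cG\ge Ge^\Phi$ is known for potentials of either sign, under local regularity assumptions (Grigor'yan and Hansen \cite{GH}; see also \cite{GV}). Jaye, Maz'ya and Verbitsky \cite{JMV} constructed positive solutions of $-\triangle u=qu$ under \eqref{form} with $\beta<1$, but for indefinite $q$ they did not prescribe boundary values or give pointwise bounds. The upper bounds for indefinite $q$ that we know of in this generality either discard the negative part of $q$, or impose conditions of Kato or $3G$ type which keep $\cG/G$ bounded; see \cite{CZ}, \cite{Mu}, \cite{P}, and \cite{KKK} for distributional perturbations. Both inequalities in \eqref{main} appear to be new, even for smooth $q$ on $\R^n$.

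\begin{Cor}\label{gaugecor}
Suppose $G$ is quasi-metrically modifiable and $q$ is form bounded. Let $\Sigma$ be the interval of real $t$ for which $tq$ has an upper form bound less than $1$, and let $\cG_t$ be Green's function of $-\triangle-tq$.

(i) If $q\ge0$ and $\beta<1$, then $\Psi\le C\Phi$, and hence $\cG\le Ge^{C\Phi}$.

(ii) The following are equivalent: (a) $|G_2|+|G_3|\le CG$ for some $C$; (b) $\cG_t\approx G$ for each $t\in\Sigma$; (c) $\cG_t/G$ is bounded for one positive and one negative $t\in\Sigma$.
\end{Cor}

Part (i) is the upper estimate of \cite{FNV} for the Laplacian. Part (ii) is a conditional gauge theorem in which no absolute values are put on $q$. For $q\ge0$ it follows from \cite{FNV}; see also \cite{GP}.

We turn to \eqref{schr} and \eqref{ric}. Here $\Omega$ is one of the following: a bounded uniform domain, regular for the Dirichlet problem, with $n\ge3$; a bounded Lipschitz domain in the plane; or $\R^n$, $n\ge3$, with $\partial\Omega=\{\infty\}$. Fix $x_0\in\Omega$. Let $\omega^x$ be harmonic measure, $\omega=\omega^{x_0}$, and let $M_z(x)$ be Martin's kernel, so that $d\omega^x(z)=M_z(x)\,d\omega(z)$. Let $\nu$ be a smooth probability density, radial about $x_0$ and supported in a small ball, and put $m=G\nu$. In a $C^2$ domain, $m$ is comparable to the distance $\delta$ to the boundary.

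For large $j$, the restriction $\lambda_j$ of $m^{-1}|\nabla m|^2dx$ to $\{e^{-j-1}<m\le e^{-j}\}$ is a probability measure. Let $\cW$ be the space of $w\in W^{1,2}_{loc}(\Omega)$ such that
\[
\int_\Omega m\,|\nabla w|^2dx<\infty,\qquad\lim_{j\to\infty}\int|w|\,d\lambda_j=0 .
\]
In a $C^2$ domain the second condition says that the average of $|w|$ over $\{\delta<\epsilon\}$ tends to $0$. A \emph{solution} of \eqref{ric} is a distributional solution $v\in\cW$. A \emph{solution} of \eqref{schr} is a distributional solution $u\in W^{1,2}_{loc}(\Omega)$, positive a.e., with $\log u\in\cW$. For $q\ge0$, the solutions of \eqref{ric} are the very weak solutions of \cite{FV1}.

Call $q$ \emph{admissible} if
\begin{equation}\label{adm}
q=-\triangle w+\rho,\qquad w\in\cW,\quad\rho\in L^1(\Omega,m\,dx),
\end{equation}
and in that case put $Gq=w+G\rho$. Let $q_k\in C_0^\infty(\Omega)$ be the approximations of $q$ obtained in Lemma \ref{approx} by cutting off and mollifying. For $z\in\partial\Omega$ set
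\[
\Phi_k(\cdot,z)=\frac{G(q_kM_z)}{M_z},\qquad
\Psi_k(\cdot,z)=\frac{2\,G\big(M_z|\nabla\Phi_k(\cdot,z)|^2\big)}{M_z}.
\]
We will see that if $q$ is form bounded and admissible, these functions converge locally in measure to finite limits $\Phi(x,z)$ and $\Psi(x,z)$, and that the limits
\begin{equation}\label{bs}
\fb(z)=\lim_k\int_\Omega mM_z\,q_k\,dx,\qquad
\fs(z)=\lim_k\,2\int_\Omega mM_z\,|\nabla\Phi_k(\cdot,z)|^2dx
\end{equation}
exist in $\omega$-measure. The function $\fb$ is the balayage of $mq$ used in \cite{FV1}, \cite{FV2}. The square function $\fs$ is the new ingredient.

\begin{Thm}\label{bdrythm}
Let $\Omega$ be as above and let $q$ satisfy \eqref{form}.

(i) If $\beta<1$, there is a constant $C=C(\Omega,\Lambda,\beta)$ with the following property. If $q$ is admissible and
\begin{equation}\label{suff}
\int_{\partial\Omega}e^{\fb+C\fs}\,d\omega<\infty,
\end{equation}
then \eqref{schr} has a solution $u_1$, the function $\log u_1$ solves \eqref{ric}, and
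\begin{equation}\label{upper}
u_1(x)\le\int_{\partial\Omega}e^{\Phi(x,z)+C\Psi(x,z)}\,d\omega^x(z)\qquad\text{a.e.}
\end{equation}

(ii) Conversely, suppose $v$ solves \eqref{ric}, or $u=e^v$ solves \eqref{schr}. Then \eqref{form} holds with $\beta=1$, $q$ is admissible, and for some $c=c(\Omega,\Lambda)>0$,
\begin{equation}\label{nec}
\int_{\partial\Omega}e^{\fb+c\fs}\,d\omega<\infty,
\end{equation}
\begin{equation}\label{lower}
e^{v(x)}\ge\int_{\partial\Omega}e^{\Phi(x,z)+c\Psi(x,z)}\,d\omega^x(z)\qquad\text{a.e.}
\end{equation}
\end{Thm}

The coefficient of $\fb$ is $1$ in both \eqref{suff} and \eqref{nec}, so the two conditions coincide when $\fs$ is bounded. If $q\ge0$, then $\fs\le C\fb$, and we are back to the criterion of \cite{FV1}, \cite{FV2}. For indefinite $q$ that criterion is false. In Remark \ref{example} we construct a smooth $q$ in a ball, with $Gq$ and $\fb$ bounded and with arbitrarily small form bounds, for which neither problem has a solution.

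On $\R^n$ no condition at infinity is needed beyond admissibility.

\begin{Cor}\label{rn}
Let $\Omega=\R^n$, $n\ge3$, and let \eqref{form} hold with $\beta<1$. Then \eqref{schr} and \eqref{ric} are solvable if and only if $q$ is admissible. In that case
\[
c\,G(|\nabla Gq|^2)\le\log u_1-Gq\le C\,G(|\nabla Gq|^2)\qquad\text{a.e.}
\]
\end{Cor}

As in \cite{FNV} and \cite{FV1}, we divide $G$ by a Green or Martin kernel to reduce everything to a quasi-metric kernel $K$. After that the method is different. If $v$ is the logarithm of the gauge and $w=Kq$, then $v-w=K(|\nabla v|^2)$, and the point is to prove that
\[
K(|\nabla v|^2)\approx K(|\nabla w|^2)
\]
pointwise, with no smallness assumption. We do this by a Campanato-type iteration over the level sets of $K(x,\cdot)$. The control of the gauge on a single level combines a Caccioppoli inequality with a bound for its logarithm, following ideas of \cite{BG} and \cite{JMV}.

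Section \ref{levels} contains the estimates on level sets, and Section \ref{smooth} the theorem for smooth potentials. Theorem \ref{greenthm} is proved in Section \ref{distr}, and Theorem \ref{bdrythm} in Section \ref{bdry}.

\section{Level Sets of Green's Function}\label{levels}

Let $D\subseteq\R^n$ be a domain with Green's function $G_D$, and let $h$ be a positive harmonic function in $D$. Put
\[
d\mu=h^2dx,\qquad Lf=h^{-1}\triangle(hf),\qquad K(a,b)=\frac{G_D(a,b)}{h(a)h(b)} .
\]
Then $K$ is Green's function of $-L$ with respect to $\mu$. We write $K\tau$ for the potential of a measure $\tau$, and $K\rho=K(\rho\mu)$ for a function $\rho$. In this section and the next, the words harmonic and superharmonic refer to $L$, and we assume that
\[
d=1/K\ \text{ is a quasi-metric on $D$ with constant $\kappa$.}
\]
Constants in this section depend only on $\kappa$, unless indicated otherwise.

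Let $\E(f,\varphi)=\int\nabla f\cdot\nabla\varphi\,d\mu$ and $\E(f)=\E(f,f)$, and let $\cH$ be the completion of $C_0^\infty(D)$ in this norm. Let $X_t$ be the diffusion generated by $L$, with lifetime $\zeta$ and expectations $E^a$. We use the following standard facts (see \cite{AG}, \cite{FOT}). The bounded elements of $\cH$ form an algebra, stable under composition with Lipschitz functions vanishing at $0$. If $\tau$ has finite energy, then $K\tau\in\cH$ and $\E(K\tau,f)=\int f\,d\tau$. The truncations of $K(a,\cdot)$ lie in $\cH$. Potentials tend to $0$ along $X_t$ as $t\uparrow\zeta$. Finally, if $p>0$ is superharmonic, testing $-Lp\ge0$ with $f^2/p$ gives Hardy's inequality
\begin{equation}\label{hardy}
\int f^2|\nabla\log p|^2d\mu\le4\,\E(f),\qquad f\in\cH .
\end{equation}

The ball $B=B(a,r)=\{b:d(a,b)<r\}$ is open, but need not be relatively compact in $D$. Nevertheless $X$ leaves it before time $\zeta$, at a point where $d(a,\cdot)=r$. So Green's function of $B$ satisfies $K_B(a,\cdot)=K(a,\cdot)-1/r$.

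\begin{Lemma}\label{harnack}
Let $H$ be bounded and harmonic in $B(a,r)$. If $H\ge0$, then $\sup H\le8\kappa^2\inf H$ on $B(a,r/(16\kappa^3))$. Consequently, for some $\alpha>0$ and any sign of $H$,
\[
\osc_{B(a,tr)}H\le Ct^\alpha\osc_{B(a,r)}H,\qquad0<t\le1 .
\]
\end{Lemma}

\begin{proof}
Let $H\ge0$, $B=B(a,r)$, $r'=r/(8\kappa^2)$ and $U=B(a,r')$. The reduced function of $H$ on $U$, relative to $B$, is bounded by a multiple of $K_B(a,\cdot)$. Hence it is a potential $K_B\tau$. It equals $H$ in $U$, and $\tau$ is carried by $\{d(a,\cdot)=r'\}$.

Let $d(a,\xi)=r'$, $d(a,b)<r'/(2\kappa)$ and $d(a,\xi')=r$. The quasi-triangle inequality gives $r'/(2\kappa)\le d(b,\xi)\le2\kappa r'$ and $d(\xi',\xi)\ge r/(2\kappa)$. Now $K_B(b,\xi)$ is $K(b,\xi)$ minus an average of values $K(\xi',\xi)$. Therefore
\[
\frac1{4\kappa r'}=\frac1{2\kappa r'}-\frac{2\kappa}{r}\le K_B(b,\xi)\le\frac{2\kappa}{r'} .
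\]
Integration against $\tau$ proves the first assertion. The second follows by applying it to $H-\inf H$ and $\sup H-H$, and iterating.
\end{proof}

Fix $x\in D$ and put
\[
g=K(x,\cdot),\qquad\ell=-\log g,\qquad D_s=\{\ell<s\}=B(x,e^s).
\]
Let $K_s$ be Green's function of $D_s$, and $\omega_s$ the exit distribution of $X$ from $D_s$, starting at $x$. Then $K\omega_s=\min(g,e^{-s})$. For $j\in\mathbb Z$ define the probability measure $\lambda_j=\int_j^{j+1}\omega_s\,ds$. Applying $-L$ to $K\lambda_j=\int_j^{j+1}\min(g,e^{-s})\,ds$, we find
\begin{equation}\label{lambda}
d\lambda_j=\chi_{\{j\le\ell<j+1\}}\,g^{-1}|\nabla g|^2\,d\mu,\qquad K\lambda_j\le\min(g,e^{-j}).
\end{equation}
(The quasi-triangle inequality is not needed for this.)

Let $\phi_j=\min(1,(j+1-\ell)_+)$. This function belongs to $\cH$, equals $1$ on $D_j$, and vanishes off $D_{j+1}$. By \eqref{lambda},
\begin{equation}\label{cut}
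|\nabla\phi_j|\le|\nabla\ell|,\qquad e^{-j}|\nabla\phi_j|^2\,d\mu\le e\,d\lambda_j .
\end{equation}
Let $\mathcal F=\R+(\cH\cap L^\infty)$. For $f\in\mathcal F$ set
\begin{gather*}
\bar f_j=\int f\,d\lambda_j,\qquad O_j(f)=\int|f-\bar f_j|\,d\lambda_j,\\
I_j(f)^2=e^{-j}\int_{D_j}|\nabla f|^2d\mu,\qquad\|f\|_j^2=e^{-j}\,\E(\phi_jf).
\end{gather*}
Clearly $I_j(f)\le\|f\|_j$, $I_j(f)^2\le e\,I_{j+1}(f)^2$ and $\|1\|_j^2\le e$. Since $\sum_{j>\ell}e^{-j}\approx g$,
\begin{equation}\label{sum}
\sum_{j\in\mathbb Z}I_j(f)^2\approx K(|\nabla f|^2)(x).
\end{equation}

The next lemma takes the place of Rellich's theorem.

\begin{Lemma}\label{compact}
For each $\gamma>0$ there is $C_\gamma$ such that, for all $j$ and all $f\in\mathcal F$,
\[
\|f\|_{L^2(\lambda_j)}\le\gamma\|f\|_{j+1}+C_\gamma\|f\|_{L^1(\lambda_j)} .
\]
\end{Lemma}

\begin{proof}
Let $j\le\ell(a)<j+1$ and $r_0=e^j/(2\kappa)$. On $B(a,r_0)$ we have $d(x,\cdot)\ge r_0$, so $g$ is harmonic there and at most $1/r_0$. Let $B=B(a,r)$ with $r\le r_0$. By It\^o's formula for $g^2$ and Lemma \ref{harnack},
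\begin{align*}
\int_{B(a,r/2)}K(a,\cdot)|\nabla g|^2d\mu&\le2\int_BK_B(a,\cdot)|\nabla g|^2d\mu\\
&\le\big(\osc_Bg\big)^2\le Ce^{-2j}(re^{-j})^{2\alpha}.
\end{align*}
Also $d\lambda_j\le e^{j+1}|\nabla g|^2d\mu$. Hence for $R\ge4\kappa$,
\[
\int_{\{K(a,\cdot)>Re^{-j}\}}K(a,\cdot)\,d\lambda_j\le\eta\,e^{-j},\qquad\eta=CR^{-2\alpha}.
\]
Write $|f|_p$ for the norm in $L^p(\lambda_j)$. Split $K$ at the height $Re^{-j}$ and apply Schur's test to the part where it is large. This gives
\[
\E(K(f\lambda_j))\le e^{-j}\big(\eta|f|_2^2+R|f|_1^2\big).
\]
Therefore
\[
|f|_2^2=\E\big(\phi_{j+1}f,K(f\lambda_j)\big)\le e^{1/2}\|f\|_{j+1}\big(\eta^{1/2}|f|_2+R^{1/2}|f|_1\big).
\]
Take $R$ large and use Young's inequality.
\end{proof}

Let $N\ge1$ be an integer, fixed in the next lemma. From now on
\[
J=j+N+1 .
\]
Let $\mathcal T_j$ be the class of functions $\psi=p_1-p_2$ that vanish a.e. off $D_J$, where $p_1,p_2\in\cH$ are potentials with $0\le p_i\le e^{-j}$. By \eqref{lambda}, it contains
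\[
\psi_j=K\lambda_j-K\lambda_{j+1}.
\]
Let $\psi\in\mathcal T_j$ and $f\in\mathcal F$. Then $f\psi=(\phi_Jf)\psi$, and \eqref{hardy}, applied to $p_1$ and $p_2$, gives $\E(f\psi)^{1/2}\le5e^{-j}\E(\phi_Jf)^{1/2}$. Hence
\begin{equation}\label{pair}
|\E(w,f\psi)|\le5e^{N+1}I_J(w)\,\|f\|_J,\qquad w\in\mathcal F .
\end{equation}
For a function $\rho$ with $K|\rho|$ bounded, put $W_j(\rho)=\sup_{\psi\in\mathcal T_j}|\int\rho\psi\,d\mu|$.

\begin{Lemma}\label{step}
There is $N=N(\kappa)$ such that if $K|\rho|$ is bounded and $f-K\rho$ is constant, then
\[
O_j(f)\le\tfrac12O_{j+N}(f)+2W_j(\rho),\qquad\bar f_j-\bar f_{j+1}=\int\rho\,\psi_j\,d\mu .
\]
\end{Lemma}

\begin{proof}
The identity is Fubini's theorem. Let $F=f-\bar f_{j+N}$ and $j+N\le s\le j+N+1$. Let $\Pi_sF(b)$ be the $E^b$-expectation of $F$ at the exit point from $D_s$. Then $F=\Pi_sF+K_s\rho$ in $D_s$. Apply the first part of Lemma \ref{harnack} to $\Pi_s|F|$, and then the second part to $\Pi_sF$. If $N$ is large, we get
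\[
|\Pi_sF-\Pi_sF(x)|\le\tfrac14\int|F|\,d\omega_s\qquad\text{on }D_{j+1}.
\]
The average of $\Pi_sF(x)$ over $s$ is $\int F\,d\lambda_{j+N}=0$. Thus
\[
\int|F|\,d\lambda_j\le\tfrac14O_{j+N}(f)+\sup_s\int|K_s\rho|\,d\lambda_j .
\]
Let $\tau^\pm$ be the restriction of $\lambda_j$ to $\{\pm K_s\rho>0\}$, and $\hat\tau^\pm$ its balayage onto the complement of $D_s$. Then $\int|K_s\rho|\,d\lambda_j=\int\rho\psi\,d\mu$, where
\[
\psi=K_s(\tau^+-\tau^-)=K(\tau^++\hat\tau^-)-K(\tau^-+\hat\tau^+).
\]
Both potentials on the right are at most $K\lambda_j\le e^{-j}$, so $\psi\in\mathcal T_j$. It remains to note that $O_j(f)\le2\int|F|\,d\lambda_j$.
\end{proof}

We will repeatedly use the following fact, which is proved by iteration. If $(a_j)$ is a \emph{bounded} nonnegative sequence, $i\ge1$ is fixed, and $p=2$ or $p=\infty$, then
\begin{equation}\label{iter}
a_j\le\tfrac12a_{j+i}+b_j\ \text{ for all }j\quad\Longrightarrow\quad\|(a_j)\|_{\ell^p}\le2\|(b_j)\|_{\ell^p}.
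\end{equation}

\section{The Gauge of a Smooth Potential}\label{smooth}

We keep the setting of Section \ref{levels}. Let $q\in C_0^\infty(D)$ satisfy
\begin{equation}\label{formh}
-\Lambda\,\E(f)\le\int qf^2d\mu\le\beta\,\E(f),\qquad f\in\cH,
\end{equation}
with $\beta<1$. Put $A_t=\int_0^tq(X_s)\,ds$, $A=A_\zeta$ and $w=Kq$. By It\^o's formula,
\[
E^aA=w(a),\qquad\Var^aA=2K(|\nabla w|^2)(a).
\]

\begin{Thm}\label{core}
There are $c=c(\kappa,\Lambda)>0$ and $C=C(\kappa,\Lambda,\beta)$ such that
\[
c\Var^xA\le\log E^xe^A-E^xA\le C\Var^xA\qquad\text{for all }x\in D .
\]
\end{Thm}

We first recall some qualitative properties of the gauge. By the Lax--Milgram lemma there is a function $u$ with $u-1\in\cH$ and $u=1+K(qu)$. It is smooth, and it is bounded because $qu\in C_0^\infty(D)$. Testing with $u_-$ shows that $u\ge0$. The nonnegative local martingale $e^{A_t}u(X_t)$ tends to $e^A$, so $u(a)\ge E^ae^A\ge e^{w(a)}$. In particular $\inf u>0$. The same reasoning applies to $pq$ for some $p>1$, and shows that $e^{A_t}$ is bounded in $L^p$ over all stopping times. Hence $u(a)=E^ae^A$.

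The function $v=\log u$ belongs to $\cH\cap L^\infty$ and satisfies
\begin{equation}\label{veq}
-Lv=q+|\nabla v|^2,\qquad v-w=K(|\nabla v|^2).
\end{equation}
Testing with $f^2$ gives $\int f^2|\nabla v|^2d\mu\le2\int f\nabla f\cdot\nabla v\,d\mu+\Lambda\E(f)$, and so
\begin{equation}\label{logc}
\int f^2|\nabla v|^2d\mu\le(4+2\Lambda)\,\E(f),\qquad f\in\cH .
\end{equation}
We will also use the identity
\begin{equation}\label{cacc}
\E(\phi_jU)=\int\phi_j^2\,U\,(-LU)\,d\mu+\int U^2|\nabla\phi_j|^2d\mu
\end{equation}
when $U$ differs from $u$, or from $v-w$, by a constant.

Fix $x$, and write
\[
\varepsilon_j=I_j(w),\qquad\eta_j=I_j(v).
\]
By \eqref{sum} and \eqref{veq}, Theorem \ref{core} amounts to the two inequalities
\begin{equation}\label{goal}
\sum_j\varepsilon_j^2\le C\sum_j\eta_j^2,\qquad v(x)-w(x)\le C\sum_j\varepsilon_j^2 .
\end{equation}
Taking $f=\phi_j$ in \eqref{logc} shows that $\eta_j\le C(\Lambda)$ for all $j$.

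\begin{proof}[Proof of the first inequality in \eqref{goal}]
Here constants depend only on $\kappa$ and $\Lambda$. Let $\rho=|\nabla v|^2$ and $f=v-w=K\rho$. Then $W_j(\rho)\le e^{N+1}\eta_J^2\le C\eta_J$. By Lemma \ref{step} and \eqref{iter},
\[
\sum_jO_j(f)^2\le C\sum_j\eta_j^2,\qquad|\bar f_j-\bar f_{j+1}|\le C\eta_J .
\]
Let $U=f-\bar f_j$ and $Y_j=\|U\|_j$. By Cauchy--Schwarz and \eqref{logc},
\[
\int\phi_j^2|U|\rho\,d\mu\le Ce^{j/2}\eta_{j+1}\,\E(\phi_jU)^{1/2}.
\]
So \eqref{cacc} and \eqref{cut} give $Y_j\le C(\eta_{j+1}+\|U\|_{L^2(\lambda_j)})$. In particular $(Y_j)$ is bounded. Apply Lemma \ref{compact} with $\gamma$ small, noting that $\|U\|_{j+1}\le Y_{j+1}+C\eta_J$. The result is
\[
Y_j\le\tfrac12Y_{j+1}+C\big(O_j(f)+\eta_J\big).
\]
By \eqref{iter}, $\sum Y_j^2\le C\sum\eta_j^2$. Since $\varepsilon_j\le\eta_j+I_j(f)\le\eta_j+Y_j$, we are done.
\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{goal}]
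Now constants may also depend on $\beta$.

\emph{Step 1: a Caccioppoli inequality.} Let $a\ge0$ be a constant and $U=u-a$, so that $-LU=qU+aq$. By \eqref{cacc} and \eqref{formh},
\[
(1-\beta)\,\E(\phi_jU)\le a\,|\E(w,\phi_j^2U)|+\int U^2|\nabla\phi_j|^2d\mu .
\]
By \eqref{cut} and \eqref{hardy}, $\E(\phi_j^2U)\le9\,\E(\phi_jU)$. Therefore
\begin{equation}\label{caccu}
\|u-a\|_j\le C_1\big(\|u-a\|_{L^2(\lambda_j)}+a\,\varepsilon_{j+1}\big).
\end{equation}

\emph{Step 2: the size of $u$ on each level.} We claim that
\begin{equation}\label{doubling}
\|u\|_j\le C\bar u_j,\qquad C^{-1}\bar u_j\le\bar u_{j+1}\le C\bar u_j .
\end{equation}
By \eqref{pair} with $f=1$, we have $W_j(-Lv)\le C\eta_J\le C$. Lemma \ref{step} and \eqref{iter} then give $O_j(v)\le C_2$ and $|\bar v_j-\bar v_{j+1}|\le C_2$. Put $c_j=\exp\bar v_j$. For $t>0$ the set $\{u>e^tc_j\}$ has $\lambda_j$-measure at most $C_2/t$. Hence
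\[
\|u\|_{L^1(\lambda_j)}\le e^tc_j+(C_2/t)^{1/2}\|u\|_{L^2(\lambda_j)} .
\]
Insert this in Lemma \ref{compact} and choose $t$ large, depending on $\gamma$. We obtain
\begin{equation}\label{l2}
\|u\|_{L^2(\lambda_j)}\le2\gamma\|u\|_{j+1}+C'_\gamma\,c_j .
\end{equation}
Choose $\gamma$ with $2\gamma C_1e^{C_2}=\frac12$. Then \eqref{caccu} with $a=0$ gives
\[
\frac{\|u\|_j}{c_j}\le\frac12\,\frac{\|u\|_{j+1}}{c_{j+1}}+C .
\]
These quotients form a bounded sequence, by \eqref{caccu} and because $u$ is bounded above and away from $0$. So $\|u\|_j\le Cc_j$ by \eqref{iter}. Jensen's inequality and \eqref{l2} now give $c_j\le\bar u_j\le Cc_j$, and \eqref{doubling} follows.

\emph{Step 3: the oscillation of $u$ is square summable.} For $\psi\in\mathcal T_j$ we have $\int qu\psi\,d\mu=\E(w,u\psi)$. Thus $W_j(qu)\le C\varepsilon_J\bar u_j$, by \eqref{pair} and \eqref{doubling}. Put $o_j=O_j(u)/\bar u_j$, so that $o_j\le2$. Lemma \ref{step} gives
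\begin{equation}\label{means}
|\bar u_{j+1}-\bar u_j|\le C\varepsilon_J\bar u_j
\end{equation}
and
\[
o_j\le\frac12\,o_{j+N}\frac{\bar u_{j+N}}{\bar u_j}+C\varepsilon_J\le\frac12\,o_{j+N}+C\varepsilon_{J+N}.
\]
In the last step we used \eqref{means} $N$ times, together with $o_{j+N}\le2$. Hence $\sum o_j^2\le C\sum\varepsilon_j^2$.

Let $Z_j=\|u-\bar u_j\|_j/\bar u_j$, a bounded sequence by \eqref{doubling}. Combine \eqref{caccu} for $a=\bar u_j$ with Lemma \ref{compact}, \eqref{doubling} and \eqref{means}. For small $\gamma$ this yields $Z_j\le\frac12Z_{j+1}+C(o_j+\varepsilon_J)$. Therefore
\begin{equation}\label{Z}
\sum_jZ_j^2\le C\sum_j\varepsilon_j^2 .
\end{equation}

\emph{Step 4: summation.} Use $\log t\le t-1$ and the identity in Lemma \ref{step}, for both $u$ and $w$:
\[
\log\frac{\bar u_j}{\bar u_{j+1}}-(\bar w_j-\bar w_{j+1})\le\int q\,\psi_j\Big(\frac u{\bar u_{j+1}}-1\Big)d\mu .
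\]
By \eqref{pair}, \eqref{doubling} and \eqref{means}, the right side is at most
\[
C\varepsilon_J\,\frac{\|u-\bar u_{j+1}\|_J}{\bar u_{j+1}}\le C\varepsilon_J\,(Z_J+\varepsilon_{J+N}).
\]
The potentials $K\lambda_j$ increase to $g$ as $j\to-\infty$, and decrease to $0$ as $j\to\infty$. So $(\bar u_j,\bar w_j)$ tends to $(u(x),w(x))$ at $-\infty$, and to $(1,0)$ at $+\infty$. Summing over $j$ and using \eqref{Z}, we obtain $v(x)-w(x)\le C\sum\varepsilon_j^2$. This completes the proof of Theorem \ref{core}.
\end{proof}

\section{Green's Function for Distributional Potentials}\label{distr}

We return to the domain $\Omega$. Let $m=G\nu$, with $\nu$ as in the introduction. Choose a smooth positive superharmonic function $p$ such that $p/m\to\infty$ at infinity in the one-point compactification of $\Omega$. If $m$ tends to $0$ there, we take $p=1$. In general, mollify the harmonic measures at $x_0$ of an exhaustion of $\Omega$ by a radial mollifier. Their potentials equal $m$ outside compact sets and tend to $0$ locally uniformly, so the sum of a sparse subsequence will serve as $p$.

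From now on $\ell=\log(p/m)$. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_k=\chi(\ell/k)$ and $\theta_k=\chi_k^2$. Let $\varphi_\epsilon$ be a standard even mollifier.

\begin{Lemma}\label{approx}
Let $q$ satisfy \eqref{form} and let $q_k=(\theta_kq)*\varphi_{\epsilon_k}$, with $\epsilon_k>0$ sufficiently small. Then $q_k\in C_0^\infty(\Omega)$ satisfies \eqref{form} with $\beta$ and $\Lambda$ multiplied by $1+o(1)$. The corresponding operators $T_k$ tend strongly to $T$, and $\|q_k-\theta_kq\|_{L^{-1,2}}\le1/k$. If $q$ is smooth, one may take $q_k=\theta_kq$.
\end{Lemma}

\begin{proof}
By \eqref{hardy} for $p$ and $m$, multiplication by $\chi_k$ has norm at most $1+C/k$ on $L^{1,2}_0(\Omega)$. Since $\chi_k\in C_0^\infty(\Omega)$, the operators $S_{k,\xi}f=\chi_k\,f(\cdot+\xi)$ have norm at most $1+2C/k$ for $|\xi|\le\epsilon_k$, if $\epsilon_k$ is small. They converge to $I$ on $C_0^\infty(\Omega)$, hence strongly, uniformly in $|\xi|\le\epsilon_k$. So do their adjoints, because the norms are at most $1+o(1)$. Now
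\[
T_k=\int\varphi_{\epsilon_k}(\xi)\,S_{k,\xi}^*\,T\,S_{k,\xi}\,d\xi,
\]
which gives the form bounds and the strong convergence. Finally, $\theta_kq=-\triangle T\theta_k$ is a compactly supported element of $L^{-1,2}(\Omega)$, so its mollifications converge to it in norm.
\end{proof}

Suppose now that $\beta<1$, and let
\[
I=\big(-1/(2\Lambda),\ \min(2,\beta^{-1/2})\big),
\]
an open interval containing $[0,1]$. For $t\in I$ and large $k$, the potentials $tq_k$ have lower form bound at most $3\Lambda$, and upper form bound at most some $\beta'(\beta)<1$. Given $c,C>0$, say that a real random variable $Y$ is \emph{of class $\mathcal S$} if it has finite variance and
\[
c\,t^2\Var Y\le\log Ee^{tY}-t\,EY\le C\,t^2\Var Y\qquad\text{for all }t\in I .
\]

\begin{Lemma}\label{closure}
Suppose the $Y_k$ are of class $\mathcal S$ and converge in probability to a finite random variable $Y$. Then $EY_k$, $\Var Y_k$ and $Ee^{tY_k}$, $t\in I$, converge to the corresponding quantities for $Y$, and $Y$ is of class $\mathcal S$.
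\end{Lemma}

\begin{proof}
Let $\sigma_k^2=\Var Y_k$, and suppose that $\sigma_k\to\infty$ along a subsequence. Taking $t=\pm1/\sigma_k$, we see that $Z_k=(Y_k-EY_k)/\sigma_k$ satisfies $Ee^{\pm Z_k}\le e^C$. If $Z_k'$ is an independent copy, then $Z_k-Z_k'\to0$ in probability, because the $Y_k$ are tight. By uniform integrability $E(Z_k-Z_k')^2\to0$. But this expectation equals $2$.

So the variances are bounded, and by tightness the means are bounded too. Then $\sup_kEe^{tY_k}<\infty$ for each $t\in I$. Since $I$ is open, all the assertions follow by uniform integrability.
\end{proof}

We use the following lemma of Hansen and Netuka (\cite{HN}, Proposition 8.1 and Corollary 8.2; it goes back to \cite{P}). If $d$ is a quasi-metric with constant $\kappa$, then $d(a,b)/(d(a,y)\,d(b,y))$ is a quasi-metric on the complement of $y$, with constant $4\kappa^2$.

\begin{proof}[Proof of Theorem \ref{greenthm}]
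Fix $y\in\Omega$, and let $D=\Omega\setminus\{y\}$ and $h=G(\cdot,y)$. By the lemma just quoted, the hypothesis of Section \ref{levels} holds with constant $4\kappa^2$. The diffusion $X$ is Brownian motion, with generator $\triangle$, conditioned to end at $y$. Denote its law by $P^x_y$, and let $A_k=\int_0^\zeta q_k(X_t)\,dt$. Since $\E(f)=\int|\nabla(hf)|^2dx$, condition \eqref{formh} follows from \eqref{form} with the same constants.

If $q_k$ vanishes near $y$, Theorem \ref{core} applied to $tq_k$ shows that $A_k$ is of class $\mathcal S$ under $P^x_y$, with constants as in the statement. In general, replace $q_k$ by $\chi(i^{-1}\log h)^2q_k$, which vanishes near $y$. By \eqref{hardy}, this changes the form bounds by a factor $1+O(1/i)$. As $i\to\infty$ the functionals converge to $A_k$ almost surely, because $E^x_y\int_0^\zeta|q_k(X_t)|\,dt<\infty$. By Lemma \ref{closure}, $A_k$ is of class $\mathcal S$ for all $x\ne y$ and all large $k$.

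By the formulas of Kac and Feynman--Kac, for $j\ge0$ and $t\in I$, the functions
\[
\tfrac1{j!}\,G(x,y)\,E^x_yA_k^j\qquad\text{and}\qquad G(x,y)\,E^x_ye^{tA_k}
\]
are the kernels of $T_k^jG$ and $(I-tT_k)^{-1}G$. Choose a continuous $\vartheta>0$ with $G\vartheta\in L^{1,2}_0(\Omega)$, and define a finite measure on paths by
\[
Q=\iint P^x_y\,G(x,y)\,\vartheta(x)\vartheta(y)\,dx\,dy .
\]
Kac's formula for $q_k-q_l$ gives
\[
\int(A_k-A_l)^2\,dQ=2\,\|(T_k-T_l)G\vartheta\|_{L^{1,2}_0}^2\longrightarrow0 .
\]
So $A_k$ converges in $L^2(Q)$ to some $A$. Moreover $\int e^{tA_k}dQ=\int\vartheta\,(I-tT_k)^{-1}G\vartheta\,dx$ is bounded in $k$ for some $t>1$. Hence $e^{A_k}\to e^A$ in $L^1(Q)$. On the other hand, $T_k^j\to T^j$ and $(I-T_k)^{-1}\to(I-T)^{-1}$ strongly. Every test function is dominated by a multiple of $\vartheta$, so we conclude that
\[
G_2=G\,E^x_yA,\qquad2G_3=G\,E^x_yA^2,\qquad\cG=G\,E^x_ye^A,
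\]
and that these kernels are locally integrable. In particular $\Phi=E^x_yA$ and $\Psi=\Var^x_yA$.

Along a subsequence, $A_k\to A$ holds $P^x_y$-almost surely for a.e. $(x,y)$. By Lemma \ref{closure}, $A$ is of class $\mathcal S$ for these $(x,y)$. The case $t=1$ is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaugecor}]
(i) Here $A\ge0$. The lower bound in \eqref{main} for $-q$ gives $1\ge E^x_ye^{-A}\ge e^{-\Phi+c\Psi}$, that is, $\Psi\le\Phi/c$.

(ii) Condition (a) says that $\Phi$ and $\Psi$ are bounded. It implies (b), by \eqref{main} for $tq$. Clearly (b) implies (c). If (c) holds, then $t\Phi+ct^2\Psi$ is bounded above for two values of $t$ of opposite signs. A positive combination of these two bounds shows that $\Psi$ is bounded, and then so is $\Phi$.
\end{proof}

\section{The Dirichlet Problem and the Equation with Quadratic Growth}\label{bdry}

Let $\Omega$ be as in Theorem \ref{bdrythm}. Then $p=1$ and $\ell=-\log m$. For large $j$ the measures $\lambda_j$ of the introduction are those of \eqref{lambda}, with $h=1$ and $x=x_0$. Let $B_t$ be Brownian motion with generator $\triangle$ and exit time $\tau$. Its law disintegrates as $P^x=\int P^x_z\,d\omega^x(z)$, where $P^x_z$ is the law of the $M_z$-process. Letting $y\to z$ in the lemma of Hansen and Netuka shows that $M_z(a)M_z(b)/G(a,b)$ is a quasi-metric, with a constant independent of $z$ (see \cite{FV2}, Section 2).

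If $q$ is form bounded, then $q\in L^{-1,2}_{loc}(\Omega)$. For $u\in W^{1,2}_{loc}(\Omega)$, the product $qu$ is defined by means of the bounded bilinear form in \eqref{form}. The next two lemmas are in essence contained in \cite{JMV}.

\begin{Lemma}\label{local}
Let $V\Subset\Omega$ be a smooth subdomain. Suppose $q$ is smooth and satisfies \eqref{form} with $\beta<1$, and $U>0$ is a smooth solution of $-\triangle U=qU$ in $\Omega$. If $a$ is the mean of $\log U$ over $V$, then
\[
\|\log U-a\|_{W^{1,2}(V)}\le C_V,\qquad\|U\|_{W^{1,2}(V)}\le C_V\,e^a,
\]
where $C_V$ depends only on $V$, $\Omega$, $\beta$ and $\Lambda$.
\end{Lemma}

\begin{proof}
The proof of \eqref{logc} gives $\int f^2|\nabla\log U|^2dx\le(4+2\Lambda)\int|\nabla f|^2dx$. By Poincar\'e's inequality this yields the first estimate, and a uniform $BMO$ bound for $\log U$ on interior balls. As in Step 1 of Section \ref{smooth},
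\[
(1-\beta)\int|\nabla(fU)|^2dx\le\int U^2|\nabla f|^2dx .
\]
With Sobolev's inequality this is a weak reverse H\"older inequality for $U^2$ on interior balls. Such an inequality persists with any positive exponent on its right side (\cite{JMV}, Section 2.2). For a small exponent, the John--Nirenberg inequality bounds that side by $C_Ve^a$. A finite covering of $V$ completes the proof.
\end{proof}

\begin{Lemma}\label{loglemma}
Let $q$ be form bounded, and let $u\in W^{1,2}_{loc}(\Omega)$ be positive a.e. and satisfy $-\triangle u=qu$. Then $v=\log u\in W^{1,2}_{loc}(\Omega)$ and $-\triangle v=|\nabla v|^2+q$.
\end{Lemma}

\begin{proof}
Let $v_\epsilon=\log(u+\epsilon)$ and $\varphi\in C_0^\infty(\Omega)$. Testing with $\varphi/(u+\epsilon)$ gives
\[
\int\nabla v_\epsilon\cdot\nabla\varphi\,dx-\int\varphi|\nabla v_\epsilon|^2dx=\Big\langle q,\frac{\varphi u}{u+\epsilon}\Big\rangle ;
\]
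the form of the right side is justified by truncating $u$. The gradient of $u/(u+\epsilon)$ is $\epsilon(u+\epsilon)^{-1}\nabla v_\epsilon$. So for $\varphi=f^2$ the right side is at most $C_f(1+\|f\nabla v_\epsilon\|_{L^2})$ in absolute value. Hence $\nabla v_\epsilon$ is bounded in $L^2_{loc}$. It follows that $v_\epsilon\to v$ and $u/(u+\epsilon)\to1$ in $W^{1,2}_{loc}$, and we may let $\epsilon\to0$.
\end{proof}

For $w\in W^{1,2}_{loc}(\Omega)$ and $\rho$ with $\int m(|\nabla w|^2+|\rho|)\,dx<\infty$, put
\[
A(w,\rho)=w(B_0)+\int_0^\tau\nabla w(B_t)\cdot dB_t+\int_0^\tau\rho(B_t)\,dt .
\]
This is defined $P^x$-almost surely for a.e. $x$. It is Fukushima's expression for the additive functional of $-\triangle w+\rho$ (see \cite{FOT}). Let $A_k=\int_0^\tau q_k(B_t)\,dt$.

\begin{Lemma}\label{conv}
Let $q$ be form bounded and of the form \eqref{adm}. For every bounded, compactly supported probability density $\vartheta$, we have $A_k\to A(w,\rho)$ in $L^1(P^\vartheta)$. In particular $A=A(w,\rho)$ depends only on $q$.
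\end{Lemma}

\begin{proof}
Since $G\vartheta\le Cm$,
\begin{equation}\label{Abound}
E^\vartheta|A(w,\rho)|\le\int|w|\vartheta\,dx+C\Big(\int m|\nabla w|^2dx\Big)^{1/2}+C\int m|\rho|\,dx .
\end{equation}
For $w,\rho\in C_0^\infty(\Omega)$, It\^o's formula gives $A(w,\rho)=\int_0^\tau(-\triangle w+\rho)(B_t)\,dt$. Similarly $\int_0^\tau r(B_t)\,dt=A(Gr,0)$ for $r\in C_0^\infty(\Omega)$, and this has norm at most $C\|r\|_{L^{-1,2}}$ in $L^1(P^\vartheta)$. Now
\[
\theta_kq=-\triangle(\theta_kw)+\rho_k,\qquad\rho_k=\theta_k\rho+2\nabla\theta_k\cdot\nabla w+w\,\triangle\theta_k .
\]
Mollify this identity and let the mollification parameter tend to $0$. By Lemma \ref{approx} we get $E^\vartheta|A_k-A(\theta_kw,\rho_k)|\le C/k$. In view of \eqref{Abound}, it remains to show that the integrals
\[
\int m|\nabla\theta_k||\nabla w|\,dx,\qquad\int m|w\,\triangle\theta_k|\,dx,\qquad\int mw^2|\nabla\theta_k|^2dx
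\]
tend to $0$.

They extend over $\{k\le\ell\le2k\}$. On that set $\triangle\ell=|\nabla\ell|^2$, so $|\nabla\theta_k|\le C|\nabla\ell|/k$ and $|\triangle\theta_k|\le C|\nabla\ell|^2/k$. Also $m|\nabla\ell|^2dx=\sum_j d\lambda_j$ there. Thus $\int m|\nabla\theta_k|^2dx\le C/k$, which settles the first integral. The second is at most $Ck^{-1}\sum_{j=k}^{2k}\int|w|\,d\lambda_j$, and tends to $0$ because $w\in\cW$.

For the third, fix a large $k_0$. Since $\operatorname{div}(m\nabla\ell)=0$ in $\{\ell>k_0/2\}$, the proof of \eqref{hardy} gives
\[
\int mf^2\ell^{-2}|\nabla\ell|^2dx\le4\int m|\nabla f|^2dx
\]
for $f$ compactly supported in that set. Take for $f$ the product of $\theta_k(1-\theta_{k_0})$ and a truncation of $w$. Let $k\to\infty$, and then remove the truncation. We find that $mw^2\ell^{-2}|\nabla\ell|^2$ is integrable over $\{\ell>2k_0\}$. The third integral is at most a constant times the integral of this function over $\{\ell\ge k\}$, so it tends to $0$.
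\end{proof}

Put $d\nu_z=M_z\,d\nu$. This is a probability measure by the mean value property, and its density is bounded uniformly in $z$ by Harnack's inequality. For form bounded admissible $q$, define
\begin{gather*}
\Phi(x,z)=E^x_zA,\qquad\Psi(x,z)=\Var^x_zA,\\
\fb(z)=\int\Phi(\cdot,z)\,d\nu_z,\qquad\fs(z)=\int\Psi(\cdot,z)\,d\nu_z .
\end{gather*}
The next lemma shows that these are finite and agree with the limits in the introduction. Its hypothesis $\beta<1$ is no restriction for that purpose, since $q$ can be multiplied by a small constant.

\begin{Lemma}\label{martin}
Let $q$ be admissible and satisfy \eqref{form} with $\beta<1$. Then $\Phi_k\to\Phi$ and $\Psi_k\to\Psi$ locally in measure, and \eqref{bs} holds. For a.e. $z$, the function $U_z(x)=M_z(x)\,E^x_ze^A$ belongs to $W^{1,2}_{loc}(\Omega)$ and solves $-\triangle U_z=qU_z$. It satisfies
\begin{equation}\label{Uz}
M_z\,e^{\Phi(\cdot,z)+c\Psi(\cdot,z)}\le U_z\le M_z\,e^{\Phi(\cdot,z)+C\Psi(\cdot,z)}\qquad\text{a.e.},
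\end{equation}
with $c=c(\Omega,\Lambda)$ and $C=C(\Omega,\Lambda,\beta)$. Moreover, for $V\Subset\Omega$ and constants $C_V$, $C'$ independent of $z$,
\begin{equation}\label{Uzint}
\|U_z\|_{W^{1,2}(V)}\le C_V\,e^{\fb(z)+C\fs(z)},\qquad\int\log U_z\,d\nu\ge\fb(z)+c\,\fs(z)-C' .
\end{equation}
\end{Lemma}

\begin{proof}
By Theorem \ref{core} with $D=\Omega$ and $h=M_z$, the variable $A_k$ is of class $\mathcal S$ under $P^x_z$. Its mean is $\Phi_k(x,z)$ and its variance is $\Psi_k(x,z)$. By Lemma \ref{conv}, any subsequence has a further subsequence along which $A_k\to A$ holds $P^x_z$-almost surely for a.e. $(x,z)$. We work along such a subsequence. Lemma \ref{closure} gives the convergence of $\Phi_k$ and $\Psi_k$, and \eqref{Uz}.

Fix $z$ for which this convergence holds for a.e. $x$. For $t\in I$, the function $U^t_k(x)=M_z(x)E^x_ze^{tA_k}$ is a smooth positive solution of $-\triangle U=tq_kU$. It converges a.e. to a finite positive limit. Let $V$ be a smooth subdomain containing the support of $\nu$. By the first estimate in Lemma \ref{local}, the means of $\log U^t_k$ over $V$ are bounded in $k$. By the second, $U_k^t$ is bounded in $W^{1,2}(V)$.

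For $t=1$ it follows that $U^1_k\to U_z$ weakly in $W^{1,2}_{loc}$, and that $U_z$ satisfies both estimates of Lemma \ref{local}. Since $T_k\to T$ strongly, $-\triangle U_z=qU_z$.

Next, $\int U_k^t\,d\nu$ is bounded for $t$ of both signs. Hence $A_k\to A$ in $L^2$ for the measure $\int P^x_z\,d\nu_z(x)$. Consequently $\int\Phi_k\,d\nu_z\to\fb(z)$ and $\int\Psi_k\,d\nu_z\to\fs(z)$. By Fubini's theorem, these are the limits \eqref{bs}.

Finally, the means of $\log U_z$ with respect to $\nu$, $\nu_z$, and normalized Lebesgue measure on $V$ differ by at most a constant independent of $z$. The mean with respect to $\nu_z$ is estimated by \eqref{Uz}. This gives \eqref{Uzint}.
\end{proof}

If $q\ge0$, then \eqref{Uz} for $-q$ shows that $\fs\le C\fb$, as in Corollary \ref{gaugecor}.

\begin{proof}[Proof of Theorem \ref{bdrythm}]
(i) Define the gauge by
\[
u_1(x)=E^xe^A=\int_{\partial\Omega}U_z(x)\,d\omega(z).
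\]
By \eqref{suff}, \eqref{Uzint} and Minkowski's inequality, $u_1\in W^{1,2}_{loc}(\Omega)$ and $-\triangle u_1=qu_1$. Estimate \eqref{upper} follows from \eqref{Uz}. By Lemma \ref{loglemma}, $v=\log u_1$ satisfies the equation in \eqref{ric}. It remains to prove that $v\in\cW$.

We have $E^xA=Gq(x)$, so $f=v-Gq\ge0$ by Jensen's inequality. Since $-\triangle f=|\nabla v|^2$, the Riesz decomposition gives $G(|\nabla v|^2)\le f$. Hence
\[
\int m|\nabla v|^2dx\le\int f\,d\nu<\infty .
\]

Let $\tau_s$ be the exit time from $\{\ell<s\}$, and $\mathcal F_s$ the $\sigma$-algebra of events up to time $\tau_s$. For large $s$, the law of $B_{\tau_s}$ under $P^\nu$ is $\omega_s$. By \eqref{lambda}, a given Lebesgue null set is $\omega_s$-null for almost every $s$. Since $A-w(B_0)$ is the terminal value of an additive functional, the strong Markov property gives, for almost every large $s$,
\[
f(B_{\tau_s})=\log E^\nu[e^A\,|\,\mathcal F_s]-E^\nu[A\,|\,\mathcal F_s].
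\]
Both $A$ and $e^A$ are $P^\nu$-integrable, so both terms on the right tend to $A$ almost surely as $s\to\infty$. The first term lies between $E^\nu[A\,|\,\mathcal F_s]$ and $E^\nu[e^A\,|\,\mathcal F_s]$, so the convergence also holds in $L^1$. Thus $\int f\,d\lambda_j\to0$.

Also $\int G|\rho|\,d\lambda_j=\int|\rho|\,G\lambda_j\,dx\to0$, by \eqref{lambda} and dominated convergence. Since $|v|\le f+|w|+G|\rho|$, we conclude that $v\in\cW$.

(ii) By Lemma \ref{loglemma} we may assume that $v$ solves \eqref{ric}. For $f\in C_0^\infty(\Omega)$,
\[
\langle q,f^2\rangle=\int\big(2f\,\nabla f\cdot\nabla v-f^2|\nabla v|^2\big)dx\le\int|\nabla f|^2dx .
\]
Also \eqref{adm} holds with $w=v$ and $\rho=-|\nabla v|^2$. By Lemma \ref{conv},
\[
A=v(B_0)+\int_0^\tau\nabla v(B_t)\cdot dB_t-\int_0^\tau|\nabla v(B_t)|^2dt .
\]
The stochastic integral has quadratic variation $2\int|\nabla v(B_t)|^2dt$. So $e^{A-v(B_0)}$ is the terminal value of a positive local martingale starting at $1$, and $E^xe^A\le e^{v(x)}$ a.e.

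Apply Lemma \ref{martin} to $q/2$, and let $U_z$ be the resulting solutions. Put $F_z=U_z^2/M_z$. By Cauchy--Schwarz $F_z(x)\le M_z(x)E^x_ze^A$, so that
\begin{equation}\label{F}
\int_{\partial\Omega}F_z(x)\,d\omega(z)\le e^{v(x)}\qquad\text{a.e.}
\end{equation}
By \eqref{Uz} and \eqref{Uzint}, with $c$ halved,
\[
F_z\ge M_z\,e^{\Phi(\cdot,z)+c\Psi(\cdot,z)},\qquad\int\log F_z\,d\nu\ge\fb(z)+c\,\fs(z)-C' .
\]
The first inequality and \eqref{F} give \eqref{lower}. The second, with Jensen's inequality and \eqref{F}, gives
\[
\int_{\partial\Omega}e^{\fb+c\fs}\,d\omega\le e^{C'+\int v\,d\nu}\int_{\partial\Omega}\int F_z\,e^{-v}\,d\nu\,d\omega(z)\le e^{C'+\int v\,d\nu}.
\]
This is \eqref{nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rn}]
The boundary is a single point and $M_z=1$. So \eqref{suff} holds for every admissible $q$, and $\Phi=Gq$. By Lemma \ref{conv}, $\Phi_k\to Gq$ in $L^1_{loc}$. Along a subsequence, the proof of Lemma \ref{martin} gives
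\[
2\int m|\nabla(\Phi_k-\Phi_l)|^2dx\le E^\nu(A_k-A_l)^2\to0 .
\]
Hence $\Psi=2G(|\nabla Gq|^2)$ a.e., and the estimate follows from \eqref{upper} and \eqref{lower}.
\end{proof}

\begin{Rem}\label{example}
We show that $\fs$ cannot be dropped from Theorem \ref{bdrythm}. Let $\Omega$ be the unit ball, $x_0=0$ and $z_0\in\partial\Omega$. Put $E_l=\{z\in\partial\Omega:|z-z_0|<l^{-2}\}$. For each $l\ge l_0$ choose a maximal family of disjoint balls of radius $2^{-l-3}$ with centers in $(1-2^{-l})E_l$. Enumerate all these balls as $V_i$, with centers $a_i$ and radii $r_i$. They are disjoint, and $\sum r_i^{n-1}<\infty$.

Fix a nonzero smooth $\varphi$ supported in the open unit ball. Let $\epsilon\ne0$, and set
\[
w_i=\frac{\epsilon}{N_i}\,\varphi\Big(\frac{x-a_i}{r_i}\Big)\sin\frac{N_ix_1}{r_i},\qquad w=\sum_iw_i,\qquad q=-\triangle w,
\]
where the $N_i$ are large and $\sum1/N_i<\infty$. Then $\int|\nabla w_i|^2dx\approx\epsilon^2r_i^{n-2}$, and $w=Gq$ is a bounded element of $\cW$. Since $|\nabla w|\le C|\epsilon|/\delta$, Hardy's inequality gives $|\langle q,f^2\rangle|\le C|\epsilon|\int|\nabla f|^2dx$.

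Take $q_k=\theta_kq$. On $V_i$ we have $|\triangle(\theta_kmM_z)|\le Cr_i^{-n}$. Integration by parts in \eqref{bs} therefore gives $|\fb|\le C|\epsilon|\sum1/N_i$.

On the other hand, $-\operatorname{div}(M_z^2\nabla\Phi_k)=q_kM_z^2$. Test this with $w_i$. For large $k$, and $N_i$ large enough,
\[
\int M_z^2\,\nabla\Phi_k\cdot\nabla w_i\,dx=\int\nabla w_i\cdot\nabla(M_z^2w_i)\,dx\ge\frac12\int M_z^2|\nabla w_i|^2dx,
\]
because $|\nabla M_z|\le CM_z/r_i$ on $V_i$. By Harnack's inequality, $\int_{V_i}|\nabla\Phi_k|^2dx\ge c\epsilon^2r_i^{n-2}$. Hence
\[
\fs(z)\ge c\,\epsilon^2\sum_ir_i^{n-1}M_z(a_i)\ge c'\epsilon^2(l-l_0)\qquad\text{for a.e. }z\in E_l .
\]
Since $\omega(E_l)\approx l^{-2(n-1)}$, condition \eqref{nec} fails. Thus \eqref{schr} and \eqref{ric} have no solution, however small $\epsilon$ is.
\end{Rem}

\begin{Rem}
1. Sections \ref{levels} and \ref{smooth} use no Euclidean geometry. They apply as written to a weighted Riemannian manifold whose Green's function is the reciprocal of a quasi-metric.

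2. The lower bound in \eqref{form} is a standing hypothesis, not a consequence of solvability. As in \cite{FNV} and \cite{FV1}, the sufficient conditions do not cover the critical case $\beta=1$, and we have not determined the best values of $c$ and $C$.
\end{Rem}

\end{document}
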